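# Hierarchy of crystals in the dynamical large deviations of local empirical densities and activities of the low-temperature East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The East model is a kinetically constrained spin chain whose equilibrium is a product measure of density $c$. We analyze its trajectories of larger than typical density or activity in the thermodynamic limit. For every field $\mu>0$, the scaled cumulant generating function of the density equals $\sup_d(\mu-\gamma_d)/d$ up to an error $10\mu/\ln(1/c)$, where $\gamma_d$ is the spectral gap of a chain of $d$ spins. This gives the leading low-temperature behavior of the rate functions at every order $c^b$, and proves the density plateaus predicted by Jack and Sollich. On these plateaus the biased pure model breaks translation invariance: it forms crystals of periods $3,5,9,\dots,2^b+1,\dots$, together with an intermediate crystal of period $4$. The two-spin rate function proposed by Monthus is shown to be exact if and only if neighboring spins are not negatively correlated, and its replacement is given in the remaining region.

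## I. Introduction

Kinetically constrained models combine a featureless equilibrium with glassy dynamics, and the East model [1] is the standard one-dimensional example. Its dynamical large deviations are best understood on the side of low activity, where a first-order transition separates the equilibrium dynamics from an empty frozen state [2,3].

Monthus [4] proposed an explicit rate function at "Level 2.25" for the activity and the densities of two consecutive spins. It can vanish at any density of up spins up to $1/(2-c)$, where $c$ is the equilibrium density. Other work points to much more structure in this range. From scaling arguments and numerics, Jack and Sollich [5] predicted that at small $c$ a bias $k>0$ on the activity produces a density plateau in each window $c^b\ll k\ll c^{b-1}$, the first one at density $1/3$. Bañuls and Garrahan [6] observed such plateaus with matrix product states, and saw a modulation of period three in finite open chains.

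To our knowledge, the plateaus have not been proved, and it was not known whether the modulation survives in the thermodynamic limit. Low-temperature expansions are available for the rate functions of a fixed finite Markov chain [7], and order by order for the East generator [8]. The question requires estimates that are uniform in the system size.

In the present paper, such estimates are obtained by cutting space-time along the spins that stay up for a long time. The main outcomes are the following.

- The generating function of the density is determined by the gaps of finite chains, with an explicit error, for the pure and the random model (Result 2).
- The rate function at density $\rho$ is asymptotic to $c^b\varphi_b(\rho)$ for $1/(2^b+1)<\rho\le1/(2^{b-1}+1)$, where $\varphi_b$ is positive and piecewise linear (Result 3). The formula of [4] gives zero at all these densities when $b\ge1$.
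- The plateaus of the pure model are crystals with long-range order, so the number of distinct ordered phases is unbounded as $c\to0$ (Result 4).

Several known ingredients are used. These are the energy barriers of the East model [9,10], the decoupling produced by a frozen up spin [11], and the fact that an updated spin is in equilibrium given its left neighbors [12]. The proof of long-range order is a Peierls argument with Dobrushin's shift [13].

Section II defines the models and reduces all two-spin biases to a single field. Section III derives the exact Level 2.25. Section IV bounds the generating function of the random model, and Section V extracts the low-temperature rate functions of the pure model. Section VI establishes crystalline order, and Section VII concludes. Appendix A treats finite segments and Appendix B contains the Peierls argument.

## II. Pure and random East model with biases on the local observables

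### A. Dynamics

The chain has spins $n_1,\dots,n_N\in\{0,1\}$ and a frozen spin $n_0=1$. Each site $i$ carries a Poisson clock of rate one and independent Bernoulli coins of parameter $c_i\in(0,1)$. A ring at $i$ is *legal* if $n_{i-1}=1$, and $n_i$ is then replaced by a fresh coin. The dynamics is irreducible, and reversible with respect to the product measure $\pi$ of parameters $c_i$. In the pure model $c_i=c$. In the random model the $c_i$ form an arbitrary sequence with $c_i\le c$.

### B. Empirical observables and generating function

As in [4], the activity $a$ is the number of flips during $[0,T]$ divided by $NT$, and

$$\rho^{++}=\frac1{NT}\sum_{i=1}^N\int_0^T n_{i-1}n_i\,dt,\qquad \rho^{+-}=\frac1{NT}\sum_{i=1}^N\int_0^T n_{i-1}(1-n_i)\,dt,\qquad \rho^+=\rho^{++}+\rho^{+-}.$$

In the pure model, weight the trajectories by $e^{NT(ka+h^+\rho^{++}+h^-\rho^{+-})}$. After conjugation by $\sqrt\pi$, the deformed generator is $-\mathbb H$, with

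$$\mathbb H=\sum_{i=1}^Nn_{i-1}A_i,\qquad A=\begin{pmatrix}c-h^-&-e^k\sqrt{c(1-c)}\\-e^k\sqrt{c(1-c)}&1-c-h^+\end{pmatrix}\tag{1}$$

in the basis $(0,1)$. As $T\to\infty$, the generating function grows at the rate $-\min\operatorname{spec}\mathbb H$. The law of the configuration at time $T/2$ tends to the square of the positive ground state, and $\langle\cdot\rangle$ denotes averages under this law.

Cutting a bond changes $\mathbb H$ by a bounded operator. Hence

$$\mathcal G(k,h^+,h^-)=-\lim_{N\to\infty}N^{-1}\min\operatorname{spec}\mathbb H$$

exists by subadditivity, and takes the same value for the ring of [4]. The rate functions of the infinite chain are the Legendre transforms of $\mathcal G$ and of its restrictions.

### C. Reduction to a single field on the density

Let $|v_c\rangle=\sqrt{1-c}\,|0\rangle+\sqrt c\,|1\rangle$ and $Q(c)=1-|v_c\rangle\langle v_c|$. A real symmetric $2\times2$ matrix with negative off-diagonal entry can be written in exactly one way as $A=r[Q(c')-\mu']$, with $r>0$, $0<c'<1$ and $\mu'\in\mathbb R$. For (1) this reads

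$$e^k\sqrt{c(1-c)}=r\sqrt{c'(1-c')},\qquad c-h^-=r(c'-\mu'),\qquad 1-c-h^+=r(1-c'-\mu').\tag{2}$$

This extends the familiar exchange between activity and escape rate [2,5].

The projector on the last site commutes with $\mathbb H$ and vanishes in the ground state, so that site can be dropped. With $L=N-1$ and $Q_i=Q(c_i)$, it is therefore enough to study

$$H_L(\mu)=\sum_{i=1}^Ln_{i-1}Q_i-\mu\sum_{i=0}^Ln_i,\qquad \Lambda_L(\mu)=-\min\operatorname{spec}H_L(\mu).\tag{3}$$

This operator also defines the density bias of the random model. In the pure model we set

$$G_c(\mu)=\lim_{L\to\infty}\frac{\Lambda_L(\mu)}L,\qquad J_c(\rho)=\sup_\mu\,[\mu\rho-G_c(\mu)],\qquad\text{so that}\quad \mathcal G=r\,G_{c'}(\mu').\tag{4}$$

For $\mu\le0$ one has $H_L\ge0$, while the empty configuration has bounded energy. Hence $G_c(\mu)=0$ for $\mu\le0$.

For a bias on the activity alone, (2) gives

$$r=\sqrt{1+4c(1-c)(e^{2k}-1)},\qquad\mu'=\frac{r-1}{2r},\qquad c'=\mu'+\frac cr .$$

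In particular $\mu'<c'$, and $\mu'$ has the sign of $k$. For $k\ge0$ and small $ce^{2k}$,

$$r\simeq1,\qquad c'\simeq ce^{2k},\qquad\mu'\simeq c(e^{2k}-1),\tag{5}$$

each with relative error $O(ce^{2k})$.

## III. Exact large deviations at Level 2.25 for the pure East model

### A. Rate function in terms of the density rate function

Let $a,\rho^{++},\rho^{+-}>0$ with $\rho^{++}+2\rho^{+-}\le1$. In the Legendre transform of $\mathcal G$, change variables to $(r,c',\mu')$ by (2). The supremum over $\mu'$ produces $rJ_{c'}(\rho^+)$ and leaves

$$\mathcal I_{2.25}=(1-c)\rho^{++}+c\rho^{+-}+\sup_{r,c'}\left[a\ln\frac{r\sqrt{c'(1-c')}}{\sqrt{c(1-c)}}-rX(c')\right],$$

where $X(c')=(1-c')\rho^{++}+c'\rho^{+-}-J_{c'}(\rho^+)$. Optimizing over $r$ gives

$$\mathcal I_{2.25}=a\ln\frac{a}{2\sqrt{c(1-c)}\,D}-a+(1-c)\rho^{++}+c\rho^{+-},\qquad D=\inf_{0<c'<1}\frac{X(c')}{2\sqrt{c'(1-c')}},\tag{6}$$

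with the value $+\infty$ if $D\le0$. The formula of [4] is (6) with $D$ replaced by $\sqrt{\rho^{++}\rho^{+-}}$.

### B. Region of validity of the two-spin formula

Set $c_*=\rho^{++}/\rho^+$. Choosing $c'=c_*$ in (6) gives

$$D\le\sqrt{\rho^{++}\rho^{+-}}-\frac{J_{c_*}(\rho^+)}{2\sqrt{c_*(1-c_*)}}.\tag{7}$$

Suppose first that $\rho^+\le c_*$. Use the trial state equal to $|v_{c_*}\rangle$ on the first $L\rho^+/c_*$ sites and to $|0\rangle$ on the others. For every $c'$ it yields

$$J_{c'}(\rho^+)\le\left(\sqrt{(1-c')\rho^{++}}-\sqrt{c'\rho^{+-}}\right)^2 .$$

Together with (7), this gives $D=\sqrt{\rho^{++}\rho^{+-}}$.

Suppose now that $\rho^+>c_*$. Cut the chain into blocks of $\ell$ sites and drop the non-negative terms joining them. In a block, the position of the leftmost up spin is conserved. Each resulting sector is irreducible, with at most $1+c_*\ell$ up spins on average in equilibrium. First-order perturbation theory gives

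$$G_{c_*}(\mu)\le(c_*+1/\ell)\mu+O_\ell(\mu^2)\qquad(\mu\to0^+).$$

Taking $\ell$ large and then $\mu$ small shows that $J_{c_*}(\rho^+)>0$. By (7), $D<\sqrt{\rho^{++}\rho^{+-}}$.

**Result 1.** *The rate function at Level 2.25 is (6). The two-spin formula of [4] is equal to it when $\rho^{++}\ge(\rho^+)^2$, and is strictly smaller otherwise.*

The two-spin formula vanishes when $c_*=c$ and $a=2c(1-c)\rho^+$. On this line the true rate function vanishes only for $\rho^+\le c$, and not up to $1/(2-c)$. In the remaining region, (6) shows that everything depends on the functions $J_{c'}$, to which we now turn.

## IV. Large deviations for the random East model via pinned spins

### A. Relaxation rate of a segment

For $x<y$, let $\gamma(x,y)$ be the lowest eigenvalue of

$$H_{xy}=\sum_{x<i<y}n_{i-1}Q_i+n_{y-1},\tag{8}$$

acting on the spins $x<i<y$ with $n_x=1$. Let $\phi_{xy}$ be its positive normalized eigenvector. This operator describes the segment killed at the first legal ring of $y$.

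For $x'<x$, the trial state $\bigotimes_{x'<i\le x}|v_{c_i}\rangle\otimes\phi_{xy}$ gives

$$\gamma(x',y)\le\gamma(x,y)\le1.\tag{9}$$

In the pure model write $\gamma_d=\gamma(0,d)$. This is the spectral gap of the chain of $d$ spins. Indeed, the sector $Q_d=1$ of that chain is $H_{0d}$, the sector $Q_d=0$ is the chain of $d-1$ spins, and $\gamma_d$ is non-increasing by (9).

**Lemma 1.** *Fix $d=y-x$ and $\sigma\in(0,1]$, and let $b=\lceil\log_2d\rceil$. There is a constant $C$ such that, for $c\le1/2$ and all $c_i\in[\sigma c,c]$,*

$$c^b/C\le\gamma(x,y)\le Cc^b,\qquad\phi_{xy}(0)^2\ge1-Cc,$$

*where $0$ is the empty configuration. In the pure model $\gamma_d/c^b\to\kappa_d\in(0,\infty)$ as $c\to0$, with $\kappa_1,\kappa_2,\kappa_3,\kappa_4=1,\frac12,\frac23,\frac14$.*

These are the domain relaxation rates of the coarsening theory [9,11,14], and no novelty is claimed for them. A proof of the form needed here is in Appendix A.

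### B. Exact factorization of a time slice into bricks

Let $\mu>0$, and choose the duration $\tau$ of a time slice by

$$e^{\mu\tau}=c^{-1/4}.\tag{10}$$

The Feynman–Kac formula for $\mathcal T=e^{-\tau H_L(\mu)}$ is

$$\mathcal T(\eta,\eta')=\sqrt{\frac{\pi(\eta)}{\pi(\eta')}}\;\mathbb E_\eta\!\left[e^{\mu\sum_{i=0}^L\int_0^\tau n_i\,dt};\ n(\tau)=\eta'\right].$$

Call a site *pinned* if it is initially up and has no legal ring during the slice. Site $0$ is always pinned.

Decompose the expectation according to the set $0=x_0<\dots<x_m\le L$ of pinned sites. If $x$ is pinned, the spins to its right evolve as a chain with frozen boundary $n_x=1$. The condition that $y$ be the next pinned site then involves only the clocks and coins in $(x,y]$. The intervals are thus independent, and

$$\mathcal T(\eta,\eta')=\sum_{\{x_j\}}\ W^{\rm end}_{x_m}\prod_{j=1}^mW_{x_{j-1}x_j}.\tag{11}$$

The sum runs over sets of sites that are up in both $\eta$ and $\eta'$. Each factor is the weight of a *brick* $[x,y)$, and depends only on the restrictions $\alpha,\beta$ of $\eta,\eta'$ to its interior sites:

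$$W_{xy}(\alpha,\beta)=e^{\mu\tau}\sqrt{\frac{\pi(\alpha)}{\pi(\beta)}}\;\mathbb E_\alpha\!\left[e^{-\int_0^\tau n_{y-1}dt}\prod_{x<i<y}F_i\right],\tag{12}$$

$$F_i=e^{\mu\int_0^\tau n_i\,dt}\ \mathbb 1\{n_i(\tau)=\beta_i\}\ \mathbb 1\{i\text{ is not pinned}\}.$$

The exponential involving $n_{y-1}$ comes from averaging over the clock of $y$. The end brick has interior sites $x_m<i\le L$ and lacks this factor.

### C. Bounds on the weight of a brick

Condition on everything to the left of $i$ and on the clock of $i$. The legal ring times of $i$ are then fixed, while its coins are still independent. There are two cases.

- If $(\alpha_i,\beta_i)\ne(0,0)$, then $F_i\neq0$ requires a legal ring, and the last coin must equal $\beta_i$. The conditional mean of $F_i$ is at most $e^{\mu\tau}\pi_i(\beta_i)$.
- If $\alpha_i=0$, the conditional probability that $n_i(t)=1$ is at most $c$ at every time. Jensen's inequality gives $e^{\mu\int_0^\tau n_idt}\le\tau^{-1}\int_0^\tau e^{\mu\tau n_i(t)}dt$, whose conditional mean is at most $1+ce^{\mu\tau}$.

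Bound the killing factor by one and integrate the sites from right to left. Including the square root in (12), we find

$$W_{xy}(\alpha,\beta)\le e^{\mu\tau}\prod_{x<i<y}M(\alpha_i,\beta_i),\qquad M=\begin{pmatrix}1+ce^{\mu\tau}&\sqrt c\,e^{\mu\tau}\\ \sqrt c\,e^{\mu\tau}&ce^{\mu\tau}\end{pmatrix}.\tag{13}$$

The entry $\alpha=\beta=0$ needs a finer estimate. No interior site can be pinned in this case. Removing the field from the $F_i$ turns the expectation in (12) into

$$u=\langle0|e^{-\tau H_{xy}}|0\rangle,\qquad \phi_{xy}(0)^2\,e^{-\gamma(x,y)\tau}\le u\le e^{-\gamma(x,y)\tau}.\tag{14}$$

If the brick has $\ell$ interior sites, the difference made by the field is non-negative and at most

$$\mathbb E_0\big[e^{\mu\sum_i\int n_idt}-1\big]\le M(0,0)^\ell-1 .$$

The entries of $M$ sum to at most $1+4\sqrt c\,e^{\mu\tau}$. Adding (13) over $(\alpha,\beta)\neq(0,0)$, we obtain

$$W_{xy}(\alpha,\beta)=e^{\mu\tau}u\,\delta_{\alpha,0}\delta_{\beta,0}+R(\alpha,\beta),\qquad R\ge0,\tag{15}$$

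$$\sum_{\alpha,\beta}R\le e^{\mu\tau}\big[(1+4\sqrt c\,e^{\mu\tau})^\ell-1\big]\le(1+4\sqrt c\,e^{2\mu\tau})^\ell-1=5^\ell-1.\tag{16}$$

The same argument applies to the end brick with $u\le1$, so its total weight is at most $5^\ell e^{\mu\tau}$.

### D. Two-sided bound on the generating function

Define the optimal arrangement of pinned spins by

$$E_L(\mu)=\max_{m\ge0}\ \max_{0=x_0<\dots<x_m\le L}\ \sum_{j=1}^m\big[\mu-\gamma(x_{j-1},x_j)\big].$$

Replacing each term by its positive part does not change this maximum. Indeed, deleting the sites $x_j$ whose term is negative can only increase the other terms, by (9).

For a lower bound on $\Lambda_L$, use the trial state with $|1\rangle$ at each $x_j$, the vectors $\phi_{x_{j-1}x_j}$ in between, and $|v_{c_i}\rangle$ after $x_m$. Since $\langle1|Q_i|1\rangle\le1$, it gives $\Lambda_L\ge\mu+E_L$.

For an upper bound, note that $e^{\tau\Lambda_L}$ is at most the sum of the entries of $\mathcal T$. By (14)–(16), the total weight of a brick is at most $5^\ell e^{\tau[\mu-\gamma(x,y)]_+}$. There are $2^L$ sets of pinned sites, so (11) gives

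$$e^{\tau\Lambda_L}\le10^L\,e^{\tau(\mu+E_L)}.$$

Finally $1/\tau=4\mu/\ln(1/c)$ and $4\ln10<10$.

**Result 2.** *For all $L$, all $\mu>0$ and all parameters $c_i\le c<1$,*

$$E_L(\mu)\le\Lambda_L(\mu)-\mu\le E_L(\mu)+\frac{10\,\mu L}{\ln(1/c)}.\tag{17}$$

### E. Density plateaus for every realization of the disorder

Fix $b\ge0$ and $\sigma>0$, and let $p=2^b+1$. Take $c_i\in[\sigma c,c]$, and let $c\to0$ with $c^{b+1}\ll\mu\ll c^b$.

By Lemma 1, $\gamma(x,y)>\mu$ whenever $y-x<p$, while $\gamma(x,x+p)=o(\mu)$. Hence

$$\lfloor L/p\rfloor\,\mu\,(1-o(1))\le E_L(\mu)\le\mu L/p .$$

The same estimate holds at $\mu/2$ and $2\mu$. Since $\Lambda_L$ is convex and $\Lambda_L'=\sum_i\langle n_i\rangle$, (17) yields

$$\frac1L\sum_{i=1}^L\langle n_i\rangle=\frac1{2^b+1}+o(1)+O(1/L),\tag{18}$$

uniformly in the disorder. For the activity bias of the pure model, (5) turns the condition on $\mu$ into $c^b\ll k\ll c^{b-1}$, with $b\ge1$. These are the plateaus predicted in [5].

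## V. Low-temperature large deviations of the pure East model

### A. Generating function and rate function for the density

In the pure model, $E_L/L$ tends to $g(\mu)=\sup_{d\ge1}(\mu-\gamma_d)/d$. Result 2 becomes

$$g(\mu)\le G_c(\mu)\le g(\mu)+\frac{10\mu}{\ln(1/c)}\qquad(\mu>0).\tag{19}$$

The Legendre transform $\Phi_c$ of $g$ is the lower convex envelope of the origin and the points $(1/d,\gamma_d/d)$. Extending it by zero to negative arguments, we get

$$\Phi_c\!\left(\rho-\frac{10}{\ln(1/c)}\right)\le J_c(\rho)\le\Phi_c(\rho).\tag{20}$$

Let $\mathcal C_b=\{d:\lceil\log_2d\rceil=b\}$. By Lemma 1 and (19), for every $x\ge0$,

$$\lim_{c\to0}c^{-b}G_c(xc^b)=g_b(x)\equiv\max\left\{\frac x{2^b+1},\ \max_{d\in\mathcal C_b}\frac{x-\kappa_d}d\right\}.\tag{21}$$

The Legendre transform of $g_b$ is the lower convex envelope $\varphi_b$ of the origin, the point $(1/(2^b+1),0)$, and the points $(1/d,\kappa_d/d)$ with $d\in\mathcal C_b$. It is positive exactly when $\rho>1/(2^b+1)$.

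Convex functions that converge pointwise converge locally uniformly. Their Legendre transforms therefore converge at every slope below the asymptotic slope of the limit, here $1/\min\mathcal C_b$. The endpoint follows from the monotonicity of $J_c$ and from $J_c(1/d)\le\gamma_d/d$.

### B. Rate function for the activity

Write $\mathcal G(k)=\mathcal G(k,0,0)$, and let $\mathcal I(a)$ be its Legendre transform. For $b\ge2$, (4), (5) and (21) give

$$c^{-b}\,\mathcal G(xc^{b-1}/2)\to g_b(x).$$

For fixed $k>0$ one has $\mu'/c'<1$, while $g_1(x)=x/3$ for $x\le3/2$. Hence $\mathcal G(k)/c\to(e^{2k}-1)/3$. Taking Legendre transforms as before gives the following statement.

**Result 3.** *As $c\to0$, for every $b\ge0$,*

$$J_c(\rho)\sim c^b\varphi_b(\rho)\qquad\text{for}\quad\frac1{2^b+1}<\rho\le\frac1{\min\mathcal C_b}.$$

*For the activity,*

$$\mathcal I(2cz)\sim\begin{cases}c\,\big[z\ln(3z)-z+\tfrac13\big],&z>\tfrac13,\\[2pt] c^b\varphi_b(z),&\dfrac1{2^b+1}<z<\dfrac1{2^{b-1}+1},\quad b\ge2.\end{cases}$$

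The intervals for $\rho$ cover all of $(0,1]$. With the constants of Lemma 1, the first levels are

$$J_c(\rho)\sim\begin{cases}2\rho-1,&\frac12<\rho\le1,\\ c\,(3\rho-1)/2,&\frac13<\rho\le\frac12,\\ c^2\,(23\rho-5)/12,&\frac14\le\rho\le\frac13,\\ c^2\,(5\rho-1)/4,&\frac15<\rho\le\frac14.\end{cases}\tag{22}$$

The two-spin formula captures only the first line. The kink at $\rho=1/4$ gives a plateau that is not of the form $1/(2^b+1)$.

## VI. Crystalline order in the biased pure East model

### A. Selection of a period

Fix an integer $p\ge2$ and a margin $\theta>0$. Assume that $\mu>0$ selects the spacing $p$, in the sense that

$$\frac{\mu-\gamma_p}p\ge\frac{\mu-\gamma_d}d+\theta\mu\qquad\text{for all }d\ne p.\tag{23}$$

Then $g=(\mu-\gamma_p)/p$, and letting $d\to\infty$ shows that $g\ge\theta\mu$.

Let $L$ be a multiple of $p$, and let $\xi_x=\mathbb 1\{x\in p\mathbb Z\}$. By the Perron–Frobenius theorem, the biased probability of a configuration $\eta$ is

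$$\lim_{t\to\infty}\frac{\mathcal T^t(\xi,\eta)\,\mathcal T^t(\eta,\xi)}{\mathcal T^{2t}(\xi,\xi)}\qquad(t\text{ integer}).\tag{24}$$

Inserting (11) turns each time slice into a row of bricks. Pad each end brick with $p-1$ down spins, so that it occupies $[x_m,L+p)$. Call a brick *perfect* if it has length $p$ and $\alpha=\beta=0$. An end brick is perfect exactly when $x_m=L$.

### B. Cost of the imperfect bricks

Let $w=W_{0p}(0,0)$. By (14), (15) and Lemma 1, $w\ge\frac12e^{gp\tau}$ for small $c$.

Divide the weight of an ordinary brick of length $d$ by $w^{d/p}$. Divide the weight of an end brick with $\ell$ interior sites by $e^{\mu\tau}w^{\ell/p}$. This multiplies every row by the same constant, and all perfect bricks now have weight exactly one.

For an ordinary brick of length $d\ne p$, (15), (16) and (23) bound the total normalized weight by

$$(2e^{-g\tau})^d\big[e^{(\mu-\gamma_d)\tau}+5^{d-1}-1\big]\le(10\,e^{-\theta\mu\tau})^d=(10\,c^{\theta/4})^d .$$

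For imperfect bricks of length $p$, only the remainder $R$ contributes, and the same bound holds. For an end brick with $\ell\ge1$, the bound is $(10c^{\theta/4})^\ell$, and its length is $\ell+p\le(p+1)\ell$.

Thus, for small $c$, the imperfect bricks occupying any given interval of length $d$ have total normalized weight at most

$$\varepsilon^d,\qquad\varepsilon=(10\,c^{\theta/4})^{1/(p+1)}.\tag{25}$$

Appendix B deduces from (25) that each spin differs from $\xi_x$ with probability $O(\varepsilon)$, uniformly in $L$ and in the number of rows.

**Result 4.** *For every $p\ge2$ and $\theta>0$ there are constants $c_0,C>0$ with the following property. If $c<c_0$ and (23) holds, then for all $L\in p\mathbb N$ and all $0\le x\le L$,*

$$\big|\langle n_x\rangle-\mathbb 1\{x\in p\mathbb Z\}\big|\le C\,c^{\theta/(4p+4)}.\tag{26}$$

The modulation therefore persists at any distance from the boundaries. Center the chain on a multiple of $p$ near $L/2$ and take a subsequential limit $L\to\infty$. For small $c$, the limiting law and its translates by $1,\dots,p-1$ are all distinct, although the dynamics and the bias are translation invariant.

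### C. Windows of the crystals

**Bias on the density.** Let $p=2^b+1$ with $b\ge0$, and suppose that

$$B_b\,c^{b+1}\le\mu\le c^b/B_b\tag{27}$$

for a large constant $B_b$. By Lemma 1, $(\mu-\gamma_d)/d\le0$ for $d<p$, and $\gamma_p\le\mu/(2p+2)$. For $d>p$ one has $(\mu-\gamma_d)/d\le\mu/(p+1)$. Hence (23) holds with $\theta=1/[2p(p+1)]$.

On the scale $\mu=xc^2$, the values of $(\mu-\gamma_d)/(dc^2)$ for $d=3,4,5$ tend to

$$\frac{x-2/3}3,\qquad\frac{x-1/4}4,\qquad\frac x5 .$$

They tend to $-\infty$ for $d\le2$, and are at most $x/6$ for $d\ge6$. The selected period is $5$ for $x<5/4$, is $4$ for $5/4<x<23/12$, and is $3$ for $x>23/12$. The margin is uniform on compact subsets of these intervals.

Period $3$ remains selected for all large $x$ as long as $\mu<c$. Indeed $\gamma_1=1$ and $\gamma_2=1-\sqrt{1-c}\ge c/2$, so every $d\ne3$ gives at most $\mu/4$, while $d=3$ gives $\mu/3-O(c^2)$.

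**Bias on the activity.** Here the ground state is that of (3) with parameters $(c',\mu')$, and $\mu'<c'$ always holds. By (5),

$$x=\frac{\mu'}{c'^2}\simeq\frac{e^{-2k}-e^{-4k}}c .$$

This is close to $2k/c$ when $k=O(c)$, and is large when $k/c$ is large and $ce^{2k}$ is small.

Fix $\delta>0$ and a level $b$, and enlarge $B_b$ if necessary. For sufficiently small $c$, Result 4 gives the following crystals, where $c_1>0$ is a small constant depending on $\delta$.

| Period | Range of the activity bias $k$ |
|---|---|
| $3$ | $k\ge(\frac{23}{24}+\delta)\,c$ and $ce^{2k}\le c_1$ |
| $4$ | $(\frac58+\delta)\,c\le k\le(\frac{23}{24}-\delta)\,c$ |
| $5$ | $B_2\,c^2\le k\le(\frac58-\delta)\,c$ |
| $2^b+1$, $\ b\ge3$ | $B_b\,c^b\le k\le c^{b-1}/B_b$ |

In particular, every fixed $k>0$ produces a crystal of period three at sufficiently low temperature.

## VII. Conclusion

Above equilibrium, the large deviations of the low-temperature East model are governed by an optimal packing of long-lived up spins. Each of them costs the relaxation rate of the segment on its left. This determines the rate functions at every order in $c$, proves the density plateaus, and shows that in the pure model the plateaus are crystals. Any prescribed number of distinct periods occurs once $c$ is small enough.

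Result 4 concerns open chains of commensurate length, and its threshold $c_0$ is not explicit. We have not determined the nature of the transitions between crystals. Crystalline order in the random model and the case of a soft constraint also remain to be studied.

## Appendix A: Relaxation rates of finite segments

The case $d=1$ is immediate, so take the segment $(0,d)$ with $d\ge2$. Constants depend only on $d$ and $\sigma$.

### 1. Electrical network

Write a vector as $\sqrt\pi f$. The quadratic form of (8) is then the energy $\mathcal E(f)$ of a network. Its vertices are the configurations, together with a ground where $f=0$. Its edges are the legal flips, and the links to the ground from configurations with $n_{d-1}=1$.

An edge whose more occupied end has $m$ up spins has conductance of order $c^m$. In the pure model the conductance is $c^m(1+O(c))$.

We use the following result of [9,10]. *Starting from the empty chain with a frozen up spin at $0$, and never using more than $m$ other up spins at once, one can create an up spin at $z\ge1$ if and only if $z\le2^m-1$.*

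Let $f$ be the indicator of the configurations reachable from the empty one with at most $b-1$ up spins. None of them has $n_{d-1}=1$, and every edge leaving this set has conductance $O(c^b)$. Hence $\gamma\le Cc^b$.

### 2. Concentration of the eigenvector

Now let $f$ be the minimizer with $\pi(f^2)=1$, so that $\mathcal E(f)\le Cc^b$. Take a configuration $\eta$ with $m\ge1$ up spins. Let $z$ be its rightmost up spin and $z'\ge0$ the preceding one. Since $d\le2^b$, at least one of the following cases occurs.

- **$d-z\le2^{b-1}$.** A path leads from $\eta$ to the ground using at most $b-1$ extra up spins. Its conductances are at least $c^{m+b-1}/C$. The Cauchy–Schwarz inequality gives $\pi(\eta)f(\eta)^2\le Cc$.
- **$z-z'\le2^{b-1}$.** With at most $b-1$ extra up spins, make site $z-1$ up, flip $z$ down and retrace the path. This ends at $\eta'$, which is $\eta$ with $z$ removed, and gives $\pi(\eta)[f(\eta)-f(\eta')]^2\le Cc$. Since $\pi(\eta)\le Cc\,\pi(\eta')$ and $\pi(\eta')f(\eta')^2\le1$, again $\pi(\eta)f(\eta)^2\le Cc$.

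Summing over $\eta$ gives $\phi(0)^2\ge1-Cc$.

### 3. Leading coefficient

Let $\mathrm{Cap}=\min\{\mathcal E(f):f(0)=1\}$ be the effective conductance between the empty configuration and the ground. For the minimizer above,

$$f(0)^2\,\mathrm{Cap}\le\gamma\le\mathrm{Cap}/\pi(0),$$

so $\gamma=(1+O(c))\,\mathrm{Cap}$. A path to the ground with at most $b$ up spins gives $\mathrm{Cap}\ge c^b/C$. This proves the lower bound on $\gamma$ for small $c$, and compactness extends it to $c\le1/2$.

In the pure model, $\mathrm{Cap}/c^b$ converges to the conductance $\kappa_d$ of a limiting network. In it, edges with $m<b$ are short-circuited, edges with $m=b$ have unit conductance, and edges with $m>b$ are deleted. The upper bound follows by using the limiting potential as a trial function, and the lower bound by compactness of potentials with values in $[0,1]$.

Denoting configurations by their up spins, the first cases are as follows.

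- For $d=2$, the path $\emptyset,\{1\}$, ground has two unit edges, so $\kappa_2=1/2$.
- For $d=3$, the vertex $\{1\}$ is merged with $\emptyset$, and $\{2\}$ with the ground. The vertex $\{1,2\}$ has one edge to the source and two to the ground, so $\kappa_3=2/3$.
- For $d=4$, the only route is $\{1\},\{1,2\},\{2\},\{2,3\}$, ground, so $\kappa_4=1/4$.

## Appendix B: Peierls argument for the tilings by bricks

Distances on $\mathbb Z^2$ are taken in the sup norm. "Connected" refers to nearest neighbors, and "$*$-connected" to steps of distance one. Constants depend only on $p$.

### 1. Tilings, phases and clusters

A *tiling* partitions each row of $\mathbb Z^2$ into bricks. Each site carries a bottom letter and a top letter, which are its spins at the beginning and end of the slice. Both letters are $1$ at the left end of a brick. The top letter of a site equals the bottom letter of the site above it.

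The *phase* of a perfect brick is its left end modulo $p$. The tiling by perfect bricks of phase $m$ is called crystal $m$.

Complete each term of $\mathcal T^{2t}(\xi,\xi)$ by crystal $0$ outside the rectangle $[0,L+p)\times[-t,t)$, and call the resulting tilings *admissible*. Their probability is proportional to the product of the normalized weights of their imperfect bricks. An admissible tiling is determined by its imperfect bricks.

A site is *good* if it lies in a perfect brick, and *bad* otherwise. We use two facts.

**(a)** *Good sites at distance one have the same phase.* This is clear if their bricks coincide, are side by side, or touch at a corner. Otherwise the bricks overlap in consecutive rows. If their left ends differed, a letter $1$ would face a letter $0$.

**(b)** *If $Y\subset\mathbb Z^2$ is finite and connected, and $V$ is a connected component of its complement, then the sites of $V$ adjacent to $Y$ form a $*$-connected set.* This is the boundary-connectivity lemma [15].

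A *cluster* is a maximal set of bad sites linked by steps of length at most $2p$. It is a union of imperfect bricks.

### 2. Erasing a cluster

Let $\Gamma$ be a cluster of an admissible tiling $\omega$. Let $\bar\Gamma$ be the set of sites within distance $p$ of $\Gamma$, which is finite and connected. Let $V_0$ be the infinite component of its complement, and $V_1,V_2,\dots$ the finite ones. Let $V_j^\circ$ consist of the sites of $V_j$ at distance greater than $p$ from $\bar\Gamma$.

All bad sites outside $\Gamma$ lie in the sets $V_j^\circ$, so the collar $V_j\setminus V_j^\circ$ is good. Each of its sites is joined within the collar to a site adjacent to $\bar\Gamma$. By (a) and (b), the collar has a single phase $m_j$.

The box of radius $p$ around a site of $V_j^\circ$ is contained in $V_j$. In particular, different sets $V_j^\circ$ are more than $2p$ apart.

Choose $s_j\in\{0,\dots,p-1\}$ with $s_j\equiv m_j-m_0 \pmod p$, so that $s_0=0$. To build a new tiling $\omega'$, start from crystal $m_0$. For each $j$, copy the letters and left ends that $\omega$ has on $V_j^\circ$, translated $s_j$ sites to the left.

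The translated sets are still more than $p$ apart, and each translation turns the collar into crystal $m_0$. Thus $\omega'$ coincides with a translate of $\omega$ within distance $p$ of each translated set, and with crystal $m_0$ away from these sets. It is therefore a tiling. Its imperfect bricks are exactly those of $\omega$ outside $\Gamma$, translated as prescribed.

To check admissibility, take a site of a finite component $V_j$ and move horizontally until $\bar\Gamma$ is met. This shows that $\Gamma$ has a site more than $p$ columns to its left, and another more than $p$ columns to its right. So the imperfect bricks in $V_j$ are not end bricks, and they remain inside $[0,L)$ after translation, with unchanged weights. The bricks in $V_0^\circ$ do not move. Hence $\omega'$ is admissible, and

$$\text{weight}(\omega)=\text{weight}(\omega')\prod_{\text{bricks in }\Gamma}\text{weight}.$$

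Given the bricks of $\Gamma$ and the phases $m_j$, one recovers $\omega$ from $\omega'$ by undoing the translations. There are at most $4(2p+1)^2|\Gamma|$ components $V_j$, each with $p$ possible phases. There are at most $2^{|\Gamma|}$ ways to cut $\Gamma$ into bricks. Summing over the letters with (25) gives

$$\mathbb P(\Gamma\text{ is a cluster})\le(C_1\varepsilon)^{|\Gamma|}.\tag{28}$$

### 3. Probability of a misplaced spin

Suppose that the bottom letter at $z=(x,0)$ differs from $\xi_x$. Then $z$ is either bad, or good with a nonzero phase.

In the second case, the connected component of good sites containing $z$ is finite, by (a). By (b), its outer boundary is a $*$-connected set of bad sites. This boundary lies in one cluster, which meets row $0$ on both sides of $z$.

A cluster of $s$ sites has diameter at most $2ps$. In both cases, there is therefore a cluster of some size $s$ containing a site of row $0$ within distance $2ps$ of $z$. By the usual bound on connected sets in a graph of bounded degree, there are at most $(4ps+1)C_2^s$ such sets. From (28),

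$$\mathbb P(n_x\ne\xi_x)\le\sum_{s\ge1}(4ps+1)(C_1C_2\varepsilon)^s\le C\varepsilon$$

for small $c$, uniformly in $L$, $x$ and $t$. Letting $t\to\infty$ in (24) proves Result 4.
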